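\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{keylemma*}{Key Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\reach}{\rightsquigarrow}

\title{Next-to-Shortest Paths in Directed Graphs without Uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{next-to-shortest} path is a simple $s\to t$ path of minimum length subject
to being longer than the distance from $s$ to $t$. Chen, Wein, and Zhang proved that
in a directed graph with positive edge weights such a path can be found in
$O(|V|^4|E|^3\log|V|)$ time, and Li later gave a faster algorithm. Both proofs depend
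on an uncrossing argument that compares two pairs of disjoint paths. We give a short,
self-contained proof of the theorem of Chen, Wein, and Zhang, with the same running
time, that needs no such argument. Once two edges have been guessed, the vertices in
the middle of an optimal path that can obstruct the choice of its prefix all lie on
one path of the shortest-path DAG. The classical dynamic program for disjoint paths
in a DAG can therefore make room for them.
\end{abstract}

\section{Introduction}

The input to the \emph{next-to-shortest path} problem is a positively weighted
directed graph with two vertices $s$ and $t$. The task is to discard all shortest
$s\to t$ paths and to return a shortest one among the simple $s\to t$ paths that
remain, if any do.

The problem goes back to work of Lalgudi, Papaefthymiou, and Potkonjak in
1996~\cite{LPP96}. It becomes NP-hard if edges of weight zero are
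allowed~\cite{LP97}. For positive weights, polynomial-time algorithms were found
first for undirected graphs~\cite{KN04,Wu13} and then for planar directed
graphs~\cite{WW15}.

Chen, Wein, and Zhang~\cite{CWZ25} settled the general case in 2025, with running
time $O(n^4m^3\log n)$ on graphs with $n$ vertices and $m$ edges. In 2026,
Li~\cite{Li26} removed their reduction to layered graphs and improved the time to
$O(n^3(m+n\log n))$. His proof is the simplest earlier one that we know of.

The two proofs have the same difficult step. The algorithm finds some pair of
disjoint shortest paths, and one must show that this pair misses the unknown middle
part of an optimal solution. This is done by comparing the pair with the prefix and
suffix of that solution and rerouting one pair toward the other. Chen, Wein, and
Zhang use an extremal choice of pair and a classification into up-, down-, and
gap-paths. Li uses an uncrossing lemma and a descent on the last intersection.

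\subsection{Our Contribution}

We prove the main theorem of~\cite{CWZ25} without that step.

\begin{theorem}\label{thm:main}
Let $G=(V,E,w)$ be a directed graph with weights $w:E\to\mathbb{R}_{>0}$, and let
$s,t\in V$. In $O(|V|^4|E|^3\log|V|)$ time one can output a next-to-shortest
$s\to t$ path or correctly report that there is none.
\end{theorem}

The new idea is to search for three paths instead of two, where the third stands in
for a piece of the middle part. Our Key Lemma (Lemma~\ref{lem:key}) shows that one
such piece is enough. The lemma concerns only the optimal path, so its proof has no
second pair of paths to compare or reroute. It consists of three applications of one
shortcutting observation.

The gain is in the proof and not in speed: our algorithm makes more guesses than
Li's and is slower. The only outside result we use is Dijkstra's
algorithm~\cite{Dij59}.

\subsection{Related Work}

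\paragraph{Ideas taken from earlier proofs.}
From~\cite{CWZ25} we take the plan of splitting an optimal path into a prefix, a
middle, and a suffix (see also~\cite{WW15}), and of guessing edges that steer a
disjoint-paths computation away from the middle. From~\cite{Li26} we take the use of
the shortest-path DAG of the unmodified input, and the completion of a prefix by one
shortest-path computation. Our edge $e$ is Li's \emph{boundary edge}.

Our auxiliary lemmas also have precedents. Lemmas~\ref{lem:shortcut}
and~\ref{lem:intervals}(a) are forms of Lemma~4.1 and Corollary~4.2(i)
of~\cite{Li26}, which build on~\cite[Section~6.1]{CWZ25}. The path in the proof of
Lemma~\ref{lem:intervals}(b) is essentially the one in Case~1
of~\cite[Section~6.3]{CWZ25}. What is new is the Key Lemma, together with the use of
a third path.

\paragraph{Disjoint paths.}
A fixed number of disjoint paths in a DAG can be found by the dynamic program of Perl
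and Shiloach~\cite{PS78} and Fortune, Hopcroft, and Wyllie~\cite{FHW80}. We state and
prove the variant that we need as Lemma~\ref{lem:dp}.

\subsection{Organization}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} fixes
notation. Section~\ref{sec:algorithm} states the Key Lemma and derives
Theorem~\ref{thm:main} from it. Section~\ref{sec:key} proves the Key Lemma.

\section{Technical Overview}\label{sec:overview}

Call an edge \emph{tight} if some shortest $s\to t$ path uses it. The tight edges
form a DAG. An optimal path consists of a tight prefix $P_1$, a middle $M$, and a
tight suffix $P_2$. It is enough to find a tight prefix that leaves room for the
rest, since Dijkstra's algorithm can then finish the path. The obstacle is that we do
not know $M$.

\begin{keylemma*}[Informal]
There are two edges such that a tight prefix through both of them can meet the
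interior of $M$ only within one tight subpath $Z$ of $M$.
\end{keylemma*}

The algorithm guesses the two edges and the endpoints of $P_1$, $P_2$, and $Z$. It
then finds tight paths with the same endpoints, the first disjoint from the other
two. Tight paths with equal endpoints have equal lengths, so any such triple is as
good as the original one.

To prove the lemma, we number the DAG in topological order. Each internal vertex $z$
of $M$ that lies in the DAG receives an interval. It runs from the last vertex of
$P_1\cup P_2$ that reaches $z$ to the first one that $z$ reaches. If an edge of $P_1$
jumps over a point of this interval, then no tight path through that edge visits $z$.
Optimality forbids an interval from lying entirely to the left of one that comes
earlier on $M$. So one point pierces all the intervals up to the one that ends first,
and another pierces all the intervals from the one that starts last. The part of $M$
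in between turns out to be tight, and it is our $Z$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and Paths.}
Let $n=|V|$ and $m=|E|$, and let $d$ denote distance in $G$. Paths are simple and may
consist of one vertex, while walks may repeat vertices. \emph{Disjoint} means
vertex-disjoint. We write $P[x,y]$ for the subpath of $P$ from $x$ to $y$, $w(P)$ for
the length of $P$, and $\circ$ for concatenation. In set notation a path stands for
its vertex set. An $s\to t$ path is \emph{not-shortest} if its length exceeds
$d(s,t)$, and \emph{next-to-shortest} if it has minimum length among these.

We assume that $s\ne t$ and $d(s,t)<\infty$, since otherwise there is no solution.
We delete the vertices that $s$ cannot reach, so that $n\le m+1$. Adding or comparing
weights takes unit time.

\paragraph{Tight Edges.}
Let $H$ be the union of all shortest $s\to t$ paths. Its edges and paths are called
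\emph{tight}, and $x\reach y$ means that there is a tight $x\to y$ path. Since weights
are positive, every $s\to t$ walk of length $d(s,t)$ is a path. Hence $(x,y)$ is tight
exactly when $d(s,x)+w(x,y)+d(y,t)=d(s,t)$, and in that case
$w(x,y)=d(s,y)-d(s,x)$. This gives the following standard facts.
\begin{enumerate}[label=(T\arabic*)]
\item $H$ is acyclic, and $s\reach x\reach t$ for every vertex $x$ of $H$.
\item Tight paths with the same endpoints have the same length.
\item For a vertex $x$ of $H$, an $s\to x$ or $x\to t$ path is shortest if and only
if it is tight.
\end{enumerate}
We identify the vertices of $H$ with the integers $1,2,\dots$ in a topological order.
Thus vertices increase along tight paths, and $s=1$. For a tight edge $e=(x,y)$, let
\[
U(e)=\{z : z\reach x \text{ or } y\reach z\}
\]
be the set of vertices on tight $s\to t$ paths through $e$.

\begin{definition}[Decomposition]\label{def:decomp}
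The \textbf{decomposition} of a not-shortest path $P^*$ is $P^*=P_1\circ M\circ P_2$,
where $P_1$ is its longest tight prefix and $P_2$ is its longest tight suffix. We
denote the first and last vertices of $M$ by $A$ and $B$.
\end{definition}

By (T3), $P^*$ has an edge that is not tight. So $P_1$ and $P_2$ are disjoint, $M$
has at least one edge, and neither the first nor the last edge of $M$ is tight.

\paragraph{Disjoint Paths.}
Fix a set $U$ of vertices of $H$ and three vertices $s_1,s_2,s_3$ of $H$. Call
$(t_1,t_2,t_3)$ \emph{feasible} if there are tight $s_i\to t_i$ paths $Q_i$
($i=1,2,3$) such that $Q_1\subseteq U$ and $Q_1$ is disjoint from $Q_2\cup Q_3$. The
paths $Q_2$ and $Q_3$ may meet each other.

\begin{lemma}[after \cite{PS78,FHW80}]\label{lem:dp}
All feasible triples can be computed in $O(n^2m)$ total time. Afterwards, paths
$Q_1,Q_2,Q_3$ for any feasible triple can be listed in $O(n)$ time.
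\end{lemma}

\begin{proof}
Feasibility requires $t_1\in U\setminus\{t_2,t_3\}$, so assume this. If $t_i=s_i$
for all $i$, the triple is feasible. Otherwise, among the indices with $t_i\ne s_i$,
choose one with $t_i$ largest. We claim that the triple is feasible if and only if
replacing $t_i$ by one of its in-neighbors in $H$ gives a feasible triple.

In one direction, delete the last edge of $Q_i$. In the other, append $t_i$ to $Q_i$,
and let $Q_j$ be a path that $Q_i$ must avoid. Then $t_j\ne t_i$. Either $Q_j$ is the
single vertex $t_j$, or all its vertices are at most $t_j<t_i$. In both cases
$t_i\notin Q_j$, which proves the claim.

We evaluate the triples in lexicographic order and store back pointers. Each edge is
examined for $O(n^2)$ triples, so the time is $O(n^3+n^2m)=O(n^2m)$.
\end{proof}

\section{Polynomial-Time Algorithm}\label{sec:algorithm}

The algorithm rests on the following lemma, which is proved in
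Section~\ref{sec:key}.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $P_1\circ M\circ P_2$ be the decomposition of a next-to-shortest path. There are
tight edges $e,f$ and a tight subpath $Z$ of $M$, with $A\notin Z$, such that
$U(e)\cap U(f)$ contains all of $P_1$ and contains no internal vertex of $M$ outside
$Z$.
\end{lemma}

\begin{mdframed}
\textbf{Algorithm} $\textsf{ThreePaths}(G;s,t)$\\
\textit{Input:} A positively weighted directed graph $G$ and vertices $s,t$.\\
\textit{Output:} A next-to-shortest $s\to t$ path, or $\bot$ if there is none.
\begin{enumerate}
\item Compute $H$. For all tight edges $e,f$ and all vertices $A,B,v,u$ of $H$:
\begin{enumerate}[label=(\roman*),ref=(\roman*)]
\item\label{step:paths} Find tight paths $Q_1:s\to A$, $\;Q_2:B\to t$, and
$Q_3:v\to u$ such that $Q_1\subseteq U(e)\cap U(f)$ and $Q_1$ is disjoint from
$Q_2\cup Q_3$. If there are none, skip this choice.
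\item\label{step:complete} In a copy of $G$, delete the vertices of $Q_1$ other than
$A$ and the tight edges leaving $A$. Find a shortest $A\to t$ path $C$ in what
remains. If there is one, record $Q_1\circ C$.
\end{enumerate}
\item Return a shortest recorded path, or $\bot$ if nothing was recorded.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:main} (given Lemma~\ref{lem:key})]
Every recorded walk $Q_1\circ C$ is a path. We have $A\ne t$ because $t\in Q_2$, so
$C$ has a first edge, and that edge is not tight. By (T3), every recorded path is
therefore not-shortest.

Now suppose that a next-to-shortest path $P^*=P_1\circ M\circ P_2$ exists. Take
$e$, $f$, and $Z=M[v,u]$ from the Key Lemma, and consider the iteration for
$e,f,A,B,v,u$. The paths $P_1,P_2,Z$ meet the requirements of step~\ref{step:paths},
so that step finds some $Q_1,Q_2,Q_3$. Consider the $A\to t$ walk
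\[
W=M[A,v]\circ Q_3\circ M[u,B]\circ Q_2 .
\]
Each vertex of $W$ after the first either lies on $Q_2\cup Q_3$ or is an internal
vertex of $M$ outside $Z$. In both cases it is not on $Q_1$. Since $v\ne A$, the walk
begins with the first edge of $M$, which is not tight. So $W$ survives the deletions
in step~\ref{step:complete}. By (T2), the path recorded there has length at most
$w(Q_1)+w(W)=w(P^*)$. Hence the output is a next-to-shortest path.

For the running time, $H$ is found by two runs of Dijkstra's algorithm, and each
$U(e)$ by two graph searches. For fixed $e,f,B,v$, one application of
Lemma~\ref{lem:dp} with $U=U(e)\cap U(f)$ and sources $s,B,v$ handles
step~\ref{step:paths} for all $A$ and $u$. This takes $O(m^2n^2\cdot n^2m)$ time in
total. Step~\ref{step:complete} is run $O(m^2n^4)$ times, and with Dijkstra's
algorithm each run takes $O(m\log n)$ time. The total is $O(n^4m^3\log n)$.
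\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Fix a next-to-shortest path $P^*=P_1\circ M\circ P_2$, and let $S$ be the set of
internal vertices of $M$ that belong to $H$. The words \emph{before} and \emph{after}
refer to the order along $M$. The symbol $<$ refers to the numbering of $H$.

\subsection{Shortcuts}

The next lemma is the only place where we use the optimality of $P^*$.

\begin{lemma}\label{lem:shortcut}
Let $M[p,q]$ be a subpath of $M$ other than $M$ itself. Suppose that $F$ is a tight
$s\to p$ path, $F'$ is a tight $q\to t$ path, and $F$ and $F'$ are disjoint. Then
$M[p,q]$ contains a tight subpath from a vertex of $F$ to a vertex of $F'$.
\end{lemma}

\begin{proof}
Let $q'$ be the first vertex of $M[p,q]$ on $F'$, and let $p'$ be the last vertex of
$M[p,q']$ on $F$. Then
\[
P=F[s,p']\circ M[p',q']\circ F'[q',t]
\]
is a path. It arises from $P^*$ by replacing $P^*[s,p']$ and $P^*[q',t]$ with
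shortest paths. Since $(p',q')\ne(A,B)$, one of the two replaced parts contains the
first or the last edge of $M$, so by (T3) that part was not shortest. Thus
$w(P)<w(P^*)$. It follows that $P$ is a shortest $s\to t$ path, and so $M[p',q']$ is
tight.
\end{proof}

\subsection{Intervals}

\begin{definition}
For $z\in S$, let
\[
\ell(z)=\max\{x\in P_1\cup P_2: x\reach z\},\qquad
r(z)=\min\{x\in P_1\cup P_2: z\reach x\}.
\]
Let $L_z$ be a tight $\ell(z)\to z$ path, and let $R_z$ be a tight $z\to r(z)$ path.
\end{definition}

These exist by (T1), and $\ell(z)<z<r(z)$. The only vertex of $L_z$ on $P_1\cup P_2$
is $\ell(z)$, and the only such vertex of $R_z$ is $r(z)$. The definition also shows
that, for $y,z\in S$,
\begin{equation}\label{eq:monotone}
y\reach z\quad\Longrightarrow\quad \ell(y)\le\ell(z)\ \text{ and }\ r(y)\le r(z).
\end{equation}

\begin{lemma}\label{lem:intervals}
The following hold.
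\begin{enumerate}[label=(\alph*)]
\item Every $z\in S$ has $\ell(z)\in P_2$ and $r(z)\in P_1$. In particular,
$B\le\ell(z)<z<r(z)\le A$.
\item If $p,q\in S$ and $p$ is before $q$, then $\ell(p)<r(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Proof of (a).}
If $\ell(z)\in P_1$, apply Lemma~\ref{lem:shortcut} to $M[z,B]$ with the disjoint
paths $F=P_1[s,\ell(z)]\circ L_z$ and $F'=P_2$. The resulting tight subpath has at
least one edge and ends at $B$, the only vertex of $M$ on $P_2$. This is impossible,
because the last edge of $M$ is not tight. Symmetrically, if $r(z)\in P_2$, then
$M[A,z]$ with $F=P_1$ and $F'=R_z\circ P_2[r(z),t]$ would make the first edge of $M$
tight.

\medskip\noindent
\emph{Proof of (b).}
By (a), $\ell(p)\ne r(q)$. Suppose that $r(q)<\ell(p)$, so that all of $R_q$ is
smaller than all of $L_p$. Take tight paths $T$ from $s$ to $B$ and $T'$ from $A$ to
$t$, and form the tight paths
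\[
F=T\circ P_2[B,\ell(p)]\circ L_p,\qquad F'=R_q\circ P_1[r(q),A]\circ T'
\]
shown in Figure~\ref{fig:intervals}. They are disjoint:
\begin{itemize}
\item $T$ misses $F'$ because $B<q$, and $T'$ misses $F$ because $p<A$;
\item $P_2$ misses $P_1$ and $R_q$, and $L_p$ misses $P_1$ and $R_q$.
\end{itemize}
By Lemma~\ref{lem:shortcut}, $M[p,q]$ contains a tight subpath from some $p'\in F$ to
some $q'\in F'$. Both ends are in $S$. The set $S$ misses $P_1$ and $P_2$, and by (a)
it misses $T$ and $T'$. So $p'\in L_p$ and $q'\in R_q$. Then $q'<p'$, which
contradicts $p'\reach q'$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node (s) at (0,1) {$s$};
\node (t) at (11,1) {$t$};
\node (B) at (1.5,0) {$B$};
\node (A) at (9.5,2) {$A$};
\node (l) at (6.5,0) {$\ell(p)$};
\node (r) at (4.5,2) {$r(q)$};
\node (q) at (3.2,1) {$q$};
\node (p) at (7.8,1) {$p$};
\draw[->,gray] (s) -- (r);
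\draw[->,gray] (l) -- (t);
\draw[->,very thick] (s) -- node[below left] {$T$} (B);
\draw[->,very thick] (B) -- node[below] {$P_2$} (l);
\draw[->,very thick] (l) -- node[left=4pt] {$L_p$} (p);
\draw[->,very thick] (q) -- node[right=4pt] {$R_q$} (r);
\draw[->,very thick] (r) -- node[above] {$P_1$} (A);
\draw[->,very thick] (A) -- node[above right] {$T'$} (t);
\draw[->,dashed] (p) -- node[above,pos=0.35] {$M[p,q]$} (q);
\end{tikzpicture}
\caption{The situation excluded by Lemma~\ref{lem:intervals}(b). The two bold paths
are $F$ (below) and $F'$ (above).}
\label{fig:intervals}
\end{figure}

\subsection{Construction of the Subpath and the Two Edges}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By (T1), $P_1$ extends to a tight $s\to t$ path. We will choose $e$ and $f$ on this
path, which ensures that $P_1\subseteq U(e)\cap U(f)$. If $S$ is empty, any such
edges work, with $Z$ the single vertex $B$. Otherwise, choose $v$ and $u$ as follows:
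\begin{itemize}
\item among the vertices of $S$ with smallest $r$, let $v$ be the last one along $M$;
\item among the vertices of $S\cap M[v,B]$ with largest $\ell$, let $u$ be the first
one along $M$.
\end{itemize}
Let $Z=M[v,u]$, and note that $A\notin Z$.

\medskip\noindent
\textbf{$Z$ is tight.}
We may assume that $v\ne u$. Take any tight $s\to v$ path $F$ and any tight $u\to t$
path $F'$. Every $z\in S\cap Z$ other than $v$ has $r(z)>r(v)$, so
$z\not\reach v$ by~\eqref{eq:monotone}. Thus $F$ meets $Z$ only in $v$. Likewise,
every $z\in S\cap Z$ other than $u$ has $\ell(z)<\ell(u)$, so $u\not\reach z$, and
$F'$ meets $Z$ only in $u$. Finally, $F$ and $F'$ are disjoint because
$u\not\reach v$. The tight subpath that Lemma~\ref{lem:shortcut} finds in $Z$ must
therefore be all of $Z$.

\medskip\noindent
\textbf{Two edges exclude the rest of $S$.}
Put $\alpha=r(v)-\frac12$ and $\beta=\ell(u)+\frac12$. For $z\in S$,
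Lemma~\ref{lem:intervals}(b) and the choice of $v$ and $u$ give
\begin{align*}
z\text{ before }v&\quad\Longrightarrow\quad \ell(z)<r(v)\le r(z)
 \quad\Longrightarrow\quad \ell(z)<\alpha<r(z),\\
z\text{ after }u&\quad\Longrightarrow\quad \ell(z)\le\ell(u)<r(z)
 \quad\Longrightarrow\quad \ell(z)<\beta<r(z).
\end{align*}
By Lemma~\ref{lem:intervals}(a), the half-integers $\alpha$ and $\beta$ lie strictly
between $s$ and $A$. So $P_1$ has an edge $e=(x,y)$ with $x<\alpha<y$, and an edge
$f=(x',y')$ with $x'<\beta<y'$.

Let $z\in S\cap U(e)$. Either $z\reach x$, and then $r(z)\le x<\alpha$, or
$y\reach z$, and then $\ell(z)\ge y>\alpha$. Hence $z$ is not before $v$. In the same
way, no vertex of $S\cap U(f)$ is after $u$. An internal vertex of $M$ that lies in
$U(e)\cap U(f)$ belongs to $S$, and therefore lies on $Z$.
\end{proof}

\end{document}
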